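\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Joh}{Johnson's Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem*{example}{Example}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Spin}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\SI}{\Sigma}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{A short proof of the generalized Kac-Ward formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Kac-Ward formula, due to Cimasoni, expresses the Ising partition function of a graph embedded in an orientable surface of genus $g$ as a signed sum of the square roots of $2^{2g}$ determinants. We give a short proof of this formula. The coefficient of an even subgraph in such a square root is a Pfaffian which does not change when the subgraph is pulled apart at its vertices. It can therefore be read off from the Kac-Ward determinant of a disjoint union of circles. The argument requires no dimer model, no cancellation between closed paths, and no count of crossings.
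\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

In 1952, Kac and Ward~\cite{K-W} proposed to derive Onsager's solution~\cite{Ons} of the two-dimensional Ising model from a single identity: the square of the partition function $Z^I(G)$ of a planar graph $G$ is the determinant of an explicit matrix indexed by the oriented edges of $G$. This identity turned out to be hard to prove. Expanding the determinant produces families of closed paths which cross and overlap, and most of them must be shown to cancel; see Sherman~\cite{She} and Dolbilin {\em et al.\/}~\cite{DZMSS}. Cimasoni~\cite{Cim} extended the identity to any finite graph embedded in a closed oriented surface $\SI$ of genus $g$, in the form
\[
Z^I(G)=\frac{1}{2^g}\sum_{\lambda\in\Spin(\SI)}(-1)^{\Arf(\lambda)}\det(I-T^\lambda(G))^{1/2},
\]
with one matrix for each spin structure $\lambda$ on $\SI$. One of his two proofs rests on the cancellations of~\cite{DZMSS}, the other on the theory of dimers on surfaces.

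Shorter proofs have been found since. In the plane, Lis~\cite{Lis} expands the logarithm of the determinant in loops, shows with the help of an involution that its square root is multilinear, and reduces the problem to trivalent graphs. Aizenman and Warzel~\cite{A-W} combine multilinearity with a zeta function identity and Whitney's theorem on the self-intersections of plane curves. On surfaces, the simplest proof we know of is due to Chelkak, Cimasoni and Kassel~\cite[Sections 2 and 4]{CCK}; see also~\cite{Pha}. They first turn the Kac-Ward matrix into a skew-symmetric adjacency matrix of an auxiliary ``terminal graph''. They then write the partition function as a sum over the dimer coverings of that graph, signed by their crossings. Finally, they match this sum with the Pfaffian term by term, using Whitney's theorem and its analogue on surfaces.

\medskip

In this paper, we show that the dimer coverings, the crossings and the matching of signs can all be dispensed with. Up to conjugation, $T^\lambda(G)$ is a product $WS$ of two skew-symmetric matrices, where $W$ carries the edge weights and $S$ records the order of the edges around the vertices. Now, {\em every\/} skew-symmetric matrix $A$ satisfies
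\[
\det(I-WA)^{1/2}=\sum_{F\subset E(G)}\Pf(A_F)\prod_{e\in F}x_e,
\]
where $A_F$ is the submatrix corresponding to $F$. We use this identity twice. Applied to $A=S$, it shows that the coefficient we are looking for is $\Pf(S_F)$, which vanishes unless $F$ is even. If $F$ is even, one can pair up neighboring edges of $F$ at each vertex and erase all the other entries of $S$ without changing this Pfaffian. The resulting matrix $A$ describes a family of disjoint simple closed curves, for which the determinant is an obvious product. The identity, read in the other direction, then gives the coefficient. The only topological theorem used is that of Johnson~\cite{Joh}, which is already needed to define the Arf invariant in the formula.

Several ingredients are borrowed. Lemma~\ref{lemma:WS} is a form of the skew-symmetrization of~\cite[Section 1.3]{CCK}, which goes back to Hurst and Green~\cite{H-G}. Lemma~\ref{lemma:Pf} comes from the classical expansion of the Pfaffian of a sum (see~\cite{Ste}), and the evaluation in Lemma~\ref{lemma:erase} is equivalent to~\cite[Lemma 2.1]{CCK}. The plan of proving multilinearity first and identifying the coefficients afterwards is that of Lis~\cite{Lis}, and disconnecting a vertex in order to find a sign is familiar from the Grassmann treatment of the square lattice (see e.g.~\cite{Giu}). What we believe to be new is the second use of the identity, which replaces the sign computation. All the lemmas are proved below.

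\medskip

Section~\ref{sec:result} contains the definitions and the statement of the formula (Theorem~\ref{thm:KW}), and Section~\ref{sec:proof} its proof. We reduce the theorem to a statement about one spin structure (Subsection~\ref{sub:red}), express the coefficients as Pfaffians (Subsection~\ref{sub:Pf}), and compute them (Subsection~\ref{sub:proof}).


\section{Statement of the formula}
\label{sec:result}

Throughout the paper, $G$ is a finite graph, which may be disconnected and may have loops and multiple edges. Each edge $e\in E(G)$ carries a formal variable $x_e$, and we write $x(F)=\prod_{e\in F}x_e$ for $F\subset E(G)$. The set $F$ is {\em even\/} if every vertex has even degree in $F$, loops being counted twice. The {\em Ising partition function\/} of $G$ is
\[
Z^I(G)=\sum_{F\text{ even}}x(F).
\]

Let $\SI$ be a closed oriented surface of genus $g$ with a Riemannian metric, and let $\Spin(\SI)$ be its set of spin structures. As in~\cite{Cim}, we represent a spin structure by a vector field $\lambda$ with isolated zeroes of even index. Along a regular closed curve $C$ avoiding these zeroes, the tangent vector turns with respect to $\lambda$ by $2\pi$ times an integer, the winding number of $C$. Its parity $\lambda(\vec C)\in\Z_2$ depends only on the unoriented curve and on the spin structure.

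A map $q\colon H_1(\SI;\Z_2)\to\Z_2$ is a {\em quadratic form\/} if $q(\beta+\gamma)+q(\beta)+q(\gamma)$ is the intersection number of $\beta$ and $\gamma$ for all $\beta,\gamma$.

\begin{Joh}[\cite{Joh}]
For each $\lambda\in\Spin(\SI)$, there is a unique quadratic form $q_\lambda$ such that
\begin{equation}
\label{equ:q}
q_\lambda([C_1]+\dots+[C_m])=\sum_{j=1}^m\big(\lambda(\vec C_j)+1\big)
\end{equation}
for all disjoint regular simple closed curves $C_1,\dots,C_m$. The map $\lambda\mapsto q_\lambda$ is a bijection from $\Spin(\SI)$ onto the set of quadratic forms.
\end{Joh}

The {\em Arf invariant\/} $\Arf(\lambda)\in\Z_2$ is defined by
\[
(-1)^{\Arf(\lambda)}=\frac{1}{2^g}\sum_{\beta\in H_1(\SI;\Z_2)}(-1)^{q_\lambda(\beta)}.
\]

Now let $G$ be embedded in $\SI$. As usual, its edges are regular arcs which leave each vertex in distinct directions. Let $E$ be the set of oriented edges. An element $e\in E$ runs from $s(e)$ to $f(e)$, its reverse is $-e$, and $x_{-e}=x_e$. Mark a point in the interior of each edge, and represent each spin structure by a vector field with no zero on $G$.

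\begin{definition}[\cite{Cim}]
\label{def:KW}
Suppose that $f(e)=s(e')$ and $e'\neq -e$. Travel along $e$ and then $e'$, from the marked point of $e$ to that of $e'$, and let $\alpha_\lambda(e,e')\in\R$ be the total angle by which the tangent vector turns with respect to $\lambda$, the turn at the vertex being taken in $(-\pi,\pi)$. Set
\[
T^\lambda(G)_{e,e'}=\exp\left(\tfrac{i}{2}\alpha_\lambda(e,e')\right)x_e
\]
in this case, and $T^\lambda(G)_{e,e'}=0$ for all other $e,e'\in E$. The matrix $I-T^\lambda(G)$ is called the {\em generalized Kac-Ward matrix\/}.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{Cim}}]
\label{thm:KW}
For every $\lambda\in\Spin(\SI)$, the determinant $\det(I-T^\lambda(G))$ is the square of a polynomial in the variables $x_e$ which depends only on $G\subset\SI$ and on the spin structure $\lambda$. Taking the square roots with constant coefficient $+1$, we have
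\[
Z^I(G)=\frac{1}{2^g}\sum_{\lambda\in\Spin(\SI)}(-1)^{\Arf(\lambda)}\det(I-T^\lambda(G))^{1/2}.
\]
\end{theorem}


\section{The proof}
\label{sec:proof}

\subsection{Reduction to a single spin structure}
\label{sub:red}

An even set $F$ is a 1-cycle modulo 2, so it has a class $[F]\in H_1(\SI;\Z_2)$. We shall prove the following.

\begin{proposition}
\label{prop:main}
For any vector field $\lambda$ as above and any choice of marked points,
\[
\det(I-T^\lambda(G))=\Big(\sum_{F\text{ even}}(-1)^{q_\lambda([F])}x(F)\Big)^2.
\]
\end{proposition}

The polynomial in parentheses has constant coefficient $+1$ and involves none of the choices, so this gives the first part of Theorem~\ref{thm:KW}. The second part follows by a standard averaging (compare~\cite[Lemma 2.10]{L-M}). As $\lambda$ runs through $\Spin(\SI)$, the form $q_\lambda$ runs through the forms $q+\ell$, with $q$ a fixed quadratic form and $\ell$ linear. Hence $\sum_\lambda(-1)^{q_\lambda(\beta)+q_\lambda(\gamma)}$ equals $2^{2g}$ if $\beta=\gamma$, and vanishes otherwise. The coefficient of an even $F$ in the right-hand side of the formula is therefore
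\[
\frac{1}{2^g}\sum_{\lambda}(-1)^{\Arf(\lambda)+q_\lambda([F])}=\frac{1}{2^{2g}}\sum_{\beta}\sum_{\lambda}(-1)^{q_\lambda(\beta)+q_\lambda([F])}=1,
\]
as required.

\subsection{The coefficients as Pfaffians}
\label{sub:Pf}

Fix the vector field $\lambda$. For $e\in E$, let $\theta_e\in[0,2\pi)$ be the angle from $\lambda$ to the tangent vector of $e$ at $s(e)$. Follow this angle continuously along $e$, and let $\varphi_e\in\R$ be its value at the marked point. Define a skew-symmetric matrix $S$ indexed by $E$ by
\[
S_{e,e'}=\begin{cases}\sgn(\theta_{e'}-\theta_e)&\text{if $s(e)=s(e')$ and $e\neq e'$;}\\ 0&\text{otherwise.}\end{cases}
\]
The tangent vectors of $e$ and $-e$ are opposite, so $\varphi_e-\varphi_{-e}$ is an odd multiple of $\pi$. Therefore
\[
\e_e:=-i\exp\left(\tfrac{i}{2}(\varphi_e-\varphi_{-e})\right)
\]
is equal to $\pm1$, and $\e_e\e_{-e}=-1$. Let $W$ be the matrix whose only non-zero entries are $W_{e,-e}=\e_ex_e$. We order $E$ as $e_1,-e_1,\dots,e_N,-e_N$, with $\e_{e_k}=1$ for all $k$, so that
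\[
W=x_{e_1}J\oplus\dots\oplus x_{e_N}J,\quad\text{where}\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Finally, let $U$ be the diagonal matrix with entries $\exp(\frac{i}{2}\varphi_e)$.

\begin{lemma}
\label{lemma:WS}
We have $U\,T^\lambda(G)\,U^{-1}=WS$.
\end{lemma}
\begin{proof}
The entry $(WS)_{e,e'}$ is $\e_ex_eS_{-e,e'}$, so both sides vanish at $(e,e')$ unless $f(e)=s(e')$ and $e'\neq-e$. In that case, the tangent vector turns by $\theta_{-e}-\varphi_{-e}$ along the second half of $e$, by $\theta_{e'}-\theta_{-e}-\pi S_{-e,e'}\in(-\pi,\pi)$ at the vertex, and by $\varphi_{e'}-\theta_{e'}$ along the first half of $e'$. Thus
\[
\alpha_\lambda(e,e')=\varphi_{e'}-\varphi_{-e}-\pi S_{-e,e'}.
\]
Since $\exp(-\frac{i\pi}{2}s)=-is$ for $s=\pm1$, the entry of the left-hand side is
\[
\exp\left(\tfrac{i}{2}(\varphi_e-\varphi_{-e}-\pi S_{-e,e'})\right)x_e=\e_ex_eS_{-e,e'}.\qedhere
\]
\end{proof}

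For $F\subset E(G)$, let $E_F\subset E$ consist of the edges of $F$ with both orientations. If $A$ is a matrix indexed by $E$, we write $A_F$ for its submatrix indexed by $E_F$. The Pfaffian of the empty matrix is $1$.

\begin{lemma}
\label{lemma:Pf}
For any skew-symmetric complex matrix $A$ indexed by $E$,
\[
\det(I-WA)=\Big(\sum_{F\subset E(G)}\Pf(A_F)\,x(F)\Big)^2.
\]
\end{lemma}
\begin{proof}
Over the field of rational functions, $I-WA=-W(A-W^{-1})$, and the matrix $A-W^{-1}=A+\bigoplus_kx_{e_k}^{-1}J$ is skew-symmetric. Hence $\det(I-WA)$ is the square of $x(E(G))\,\Pf(A-W^{-1})$. Above the diagonal, $x_{e_k}^{-1}$ occurs only in position $(2k-1,2k)$, and removing a pair of consecutive indices from a pairing does not affect its sign in the Pfaffian. So
\[
\Pf(A-W^{-1})=\sum_{F\subset E(G)}\Pf(A_F)\prod_{e\in E(G)\setminus F}x_e^{-1},
\]
and it remains to multiply by $x(E(G))$.
\end{proof}

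\subsection{Proof of Proposition~\ref{prop:main}}
\label{sub:proof}

By these two lemmas, we must show that $\Pf(S_F)$ is equal to $(-1)^{q_\lambda([F])}$ if $F$ is even, and to zero otherwise.

Fix $F$. Group the elements of $E_F$ according to their starting vertex, and list each group by increasing $\theta$. In this order, $S_F$ is block diagonal: a vertex of degree $n$ in $F$ contributes the $n\times n$ skew-symmetric matrix $B_n$ with all entries above the diagonal equal to $1$. A skew-symmetric matrix of odd size is singular, so $\Pf(S_F)=0$ if $F$ is not even.

Assume now that $F$ is even. In each group, call the first and second elements {\em partners\/}, then the third and fourth, and so on. Let $R$ be the skew-symmetric matrix indexed by $E$ with $R_{e,e'}=S_{e,e'}$ if $e$ and $e'$ are partners, and $R_{e,e'}=0$ otherwise.

\begin{lemma}
\label{lemma:erase}
We have $\Pf(S_F)=\Pf(R_F)$.
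\end{lemma}
\begin{proof}
Reordering $E_F$ multiplies both Pfaffians by the same sign, so we may use the order just described. Then $R_F=J\oplus\dots\oplus J$ has Pfaffian $1$. So does $S_F$: for even $n\ge2$, expansion along the first row gives
\[
\Pf(B_n)=\sum_{k=2}^n(-1)^k\,\Pf(B_{n-2})=\Pf(B_{n-2}),
\]
whence $\Pf(B_n)=1$.
\end{proof}

Next, we pull $F$ apart at its vertices. Whenever $e$ and $e'$ are partners with $\theta_e<\theta_{e'}$, replace the corner they form by a small smooth arc in the sector between the directions $\theta_e$ and $\theta_{e'}$. Since partners are consecutive, the sectors at a given vertex do not overlap. This turns $F$ into disjoint regular simple closed curves $C_1,\dots,C_m$ with $[C_1]+\dots+[C_m]=[F]$. Each edge of $F$ is traversed exactly once, and we write $x(C_j)$ for the product of the variables met along $C_j$.

\begin{lemma}
\label{lemma:circles}
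We have $\displaystyle\det(I-WR)=\prod_{j=1}^m\big(1-(-1)^{\lambda(\vec C_j)}x(C_j)\big)^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:WS}, the matrix $U^{-1}WRU$ is obtained from $T^\lambda(G)$ by keeping the entries $(e,e')$ such that $e'$ is the partner of $-e$, and erasing all the others. The map $e\mapsto e'$ is a permutation of $E_F$, whose cycles are the curves $C_j$ with their two orientations. Hence $\det(I-WR)$ is the product over these $2m$ cycles of $1-p$, where $p$ is the product of the entries along the cycle. Rounding the corners does not change the total turn of the tangent vector, so the angles $\alpha_\lambda(e,e')$ along a cycle add up to $2\pi$ times the winding number of the corresponding curve. Thus $p=(-1)^{\lambda(\vec C_j)}x(C_j)$ for both orientations of $C_j$.
\end{proof}

We now apply Lemma~\ref{lemma:Pf} a second time, with $A=R$. Two polynomials with the same square and with constant coefficient $1$ are equal, so
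\[
\sum_{F'\subset E(G)}\Pf(R_{F'})\,x(F')=\prod_{j=1}^m\big(1-(-1)^{\lambda(\vec C_j)}x(C_j)\big).
\]
Comparing the coefficients of $x(F)=x(C_1)\cdots x(C_m)$, we obtain
\[
\Pf(S_F)\overset{\ref{lemma:erase}}{=}\Pf(R_F)=\prod_{j=1}^m(-1)^{\lambda(\vec C_j)+1}\overset{(\ref{equ:q})}{=}(-1)^{q_\lambda([F])}.
\]
This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:KW}.\qed

\begin{remark}
For a graph in the plane and a constant vector field, every simple closed curve has winding number $\pm1$, so the last product equals $1$. Subsections~\ref{sub:Pf} and~\ref{sub:proof} thus prove the classical formula $\det(I-T^\lambda(G))=Z^I(G)^2$ without any appeal to Johnson's theorem.
\end{remark}

\begin{example}
Let $G$ consist of a horizontal loop $a$ and a vertical loop $b$ at one vertex of the flat square torus. Let $\lambda$ be the constant vector field for which $a,b,-a,-b$ have angles $\frac{\pi}{4},\frac{3\pi}{4},\frac{5\pi}{4},\frac{7\pi}{4}$. Then $\e_a=\e_b=-1$, so $E$ is ordered as $-a,a,-b,b$. For $F=\{a,b\}$, we get
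\[
S=\begin{pmatrix}0&-1&1&-1\\1&0&1&1\\-1&-1&0&-1\\1&-1&1&0\end{pmatrix}
\quad\text{and}\quad
R=\begin{pmatrix}0&0&1&0\\0&0&0&1\\-1&0&0&0\\0&-1&0&0\end{pmatrix}.
\]
Pulling $F$ apart gives a single curve of winding number $0$. Accordingly, $\det(I-WR)=(1-x_ax_b)^2$ and $\Pf(S)=\Pf(R)=-1$. Lemma~\ref{lemma:Pf} yields
\[
\det(I-T^\lambda(G))^{1/2}=1-x_a-x_b-x_ax_b,
\]
in agreement with the direct computation in~\cite[Section 2]{Cim}.
\end{example}


\end{document}
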